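\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}

\title[Invariant Hypersurfaces and First Integrals]{Invariant Hypersurfaces and First Integrals\\ from Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32S65, 32S45}

\begin{document}

\begin{abstract}
We give criteria for the existence of invariant hypersurfaces and of first integrals for a germ of codimension one holomorphic foliation on $(\C^n,0)$ that involve only the generic points of its singular locus. If the foliation is of real saddle type outside a set of codimension three, then it is non dicritical and has an invariant hypersurface. If it has local holomorphic first integrals outside a set of codimension three, then it has one at the origin; Malgrange's singular Frobenius theorem is the case where it is regular outside that set. Both results rest on a theorem in dimension three: if the non compact part of a reduction of singularities has only invariant components and real saddles, then there are no dicritical components, nodal curves, complex saddles or saddle-nodes at all.
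\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The following problem goes back to R. Thom:
\begin{quote}\em
Let $\F$ be a germ of singular holomorphic foliation of codimension one on $(\C^n,0)$. When does $\F$ have an invariant germ of analytic hypersurface?
\end{quote}

For $n=2$ it always has one \cite{CS}. For $n\geq 3$ there are the counterexamples of Jouanolou \cite{Jou}, and the answer is positive for non dicritical foliations \cite{CC,CM}. In dimension three it is also positive for foliations generated by commuting vector fields \cite{RR} and for log canonical foliations \cite{SS}. Non dicriticalness is a condition on a whole reduction of singularities, and in general it cannot be checked away from the origin: in Jouanolou's examples all the other singular points are simple.

Cano, Ravara-Vago and Soares \cite{CRS} studied the germs on $(\C^3,0)$ without invariant surface, in connection with Brunella's alternative. For foliations without saddle-nodes and with a ``relatively isolated'' reduction of singularities, they showed that the nodal obstructions to that alternative are visible at the generic points of the singular curves; see also \cite{CR,CMR}. Here we take up their idea of looking only at those points, and we apply it to the existence of the invariant hypersurface itself. We make no assumption on the dimension or on the behavior of the foliation over the origin.

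A {\em real saddle} is a singularity on $(\C^2,0)$ with non-null eigenvalues whose quotient is real and negative. We say that $\F$ is a {\em real saddle foliation} (an {\em RS-foliation}) at a point if its two dimensional pull-backs show no dicritical behavior and have only real saddles after reduction; see Definition \ref{def:RS}. For instance, this holds at regular points, at points with a holomorphic first integral, and at points where $\F$ is a cylinder over a real saddle. Our first result is the following.

\begin{theorem}\label{teo:I}
Let $\F$ be a germ of codimension one holomorphic foliation on $(\C^n,0)$. Assume that $\F$ is an RS-foliation at all the points outside an analytic set of codimension at least three. Then $\F$ is an RS-foliation at the origin. In particular, $\F$ is non dicritical and it has an invariant germ of analytic hypersurface.
\end{theorem}

Thus a germ without invariant hypersurface displays a dicritical component, a node, a complex saddle or a saddle-node already in codimension two. Theorem \ref{teo:I} fails if any one of these three kinds of simple singularities is allowed (Remark \ref{rk:sharp}).

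The second result concerns first integrals, which are always supposed to be non constant.

\begin{theorem}\label{teo:II}
Let $\F$ be a germ of codimension one holomorphic foliation on $(\C^n,0)$. Assume that $\F$ has a germ of holomorphic first integral at each point outside an analytic set of codimension at least three. Then $\F$ has a holomorphic first integral at the origin.
\end{theorem}

When the singular locus itself has codimension at least three, this is Malgrange's theorem \cite{Mal}. His proof starts by dividing $d\omega$ by a generator $\omega$ of $\F$; see \cite{LPT} for this division property in the presence of singularities of codimension two. The division is impossible as soon as there is a transversal type $d(x^py^q)=0$ with $p\neq q$. A related result of Cerveau and Sc\'ardua \cite{CeS} treats the integrable deformations of $df$ when $f=0$ is reduced, irreducible and has normal crossings outside codimension three. In Theorem \ref{teo:II} the local first integrals are arbitrary, and no invariant hypersurface through the origin is given in advance.

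Both theorems depend on a result in dimension three. By \cite{Can}, any foliation on $(\C^3,0)$ has a reduction of singularities $\pi:(M,\pi^{-1}(0))\to(\C^3,0)$. The components of the exceptional divisor and the singular curves of $\pi^*\F$ are {\em compact} when they lie in $\pi^{-1}(0)$. The non compact ones describe $\F$ away from the origin.

\begin{theorem}\label{teo:III}
Let $\pi$ be a reduction of singularities of a codimension one foliation $\F$ on $(\C^3,0)$. Assume that the non compact components of the exceptional divisor are invariant and that the non compact singular curves of $\pi^*\F$ are real saddles. Then all the components of the exceptional divisor are invariant and all the singular curves are real saddles.
\end{theorem}

For the cone over a foliation of ${\mathbb P}^2_\C$, Theorem \ref{teo:III} amounts to a well known consequence of the Baum-Bott formula: real saddles have non positive index, while the sum of the indices is positive (compare \cite{BFN}). In general, we correct the normal bundle of $\pi^*\F$ by a real combination of invariant components, chosen by minimizing a quadratic function, and we apply the Hodge index theorem on each component. The use of intersection forms together with Camacho-Sad indices goes back to \cite{CS,Cam}.

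Once the invariant surfaces are available, the obstructions to a formal first integral live in the first cohomology of a Milnor fiber, and we show that none of them is concentrated at the origin. A theorem of Mattei and Moussu \cite{MM} then gives Theorem \ref{teo:II}.

We do not deal here with the other side of Brunella's alternative, namely the analytic curves contained in the leaves. We also leave open whether a germ that is non dicritical outside a set of codimension four has an invariant hypersurface.

\section{Simple Points and Index Formulas}\label{sec:simple}

In this section we collect what we need about a reduction of singularities. Let $\F$ be given on $(\C^3,0)$ by an integrable 1-form $\omega$ whose zero set contains $0$ and has codimension at least two. By \cite{Can} there is a composition of blow-ups with invariant nonsingular centers
$$
\pi:(M,\pi^{-1}(0))\to(\C^3,0)
$$
whose exceptional divisor $E$ has normal crossings and nonsingular components, and such that all the points are simple for $\pi^*\F,E$.

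We recall from \cite{Can,CC} what this means. At a point of dimensional type $\tau\leq 3$ the foliation is a cylinder over a foliation on $(\C^\tau,0)$, given in formal coordinates by one of the forms
$$
\sum_{i=1}^\tau\lambda_i\frac{dx_i}{x_i},\qquad
\sum_{i=1}^k p_i\frac{dx_i}{x_i}+\psi(x_1^{p_1}\cdots x_k^{p_k})\sum_{i=2}^\tau\lambda_i\frac{dx_i}{x_i}.
$$
In the first one, no non trivial combination of the $\lambda_i$ with coefficients in ${\mathbb Z}_{\geq0}$ vanishes. In the second one $1\leq k\leq\tau$, the $p_i$ are positive integers, $\psi\neq0$, $\psi(0)=0$, and the same non resonance condition holds for $\lambda_{k+1},\ldots,\lambda_\tau$.

The only invariant surfaces at the point are the {\em branches} $x_i=0$, $i\leq\tau$. At most one of them is not in $E$. The dicritical components of $E$ are among the $x_i=0$, $i>\tau$. The branches with $i>k$ in the second form are called {\em weak}. The other branches converge, and the weak ones are at least formal surfaces along the singular curves that they contain.

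The branches that are not in $E$ glue along the singular locus. They form nonsingular, possibly formal, surfaces: the {\em partial separatrices}. By a {\em sheet} we mean a partial separatrix or an invariant component of $E$.

Each irreducible singular curve $c$ is nonsingular and lies in exactly two sheets. Let $S$ be one of them. We define numbers $\mu_c$ and $k_c$, which depend on $S$, as follows.
\begin{itemize}
\item Suppose that the transversal type of $c$ has linear part $xy(dx/x+\mu\,dy/y)$, with $S=(x=0)$ and $\mu\neq0$. We put $\mu_c=\mu$ and $k_c=0$. The curve is a {\em real saddle} if $\mu>0$, it is {\em nodal} if $\mu<0$, and it is a {\em complex saddle} if $\mu\notin{\mathbb R}$.
\item Otherwise $c$ is a {\em saddle-node}, and exactly one of its two branches is weak. If it is not $S$, we put $\mu_c=k_c=0$. If it is $S$, we let $k_c\geq1$ be the order of $\psi(x_1^{p_1}\cdots x_k^{p_k})\vert_S$ along $c$, and we do not define $\mu_c$.
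\end{itemize}
We put $W_S=\sum_{c\subset S}k_c\,c$. Its support is the set of points where $S$ is weak.

Singular curves meet only at the {\em triple points}, where $\tau=3$. The normal forms leave two possibilities.
\begin{enumerate}
\item[(T1)] No branch is weak. The numbers $\mu_c$ of the three curves are then the quotients $\lambda_j/\lambda_i$ of three non-null numbers attached to the branches.
\item[(T2)] Two of the curves are saddle-nodes. The third one either lies in two weak branches, or it is a real saddle lying in two non weak branches.
\end{enumerate}

For a component $D$ of $E$, let $m_D\geq0$ be the vanishing order of $\pi^*\omega$ along $D$. The normal bundle of $\pi^*\F$ corresponds to the divisor
$$
N=-\sum_D m_D\,D.
$$
If $D$ is dicritical then $m_D\geq1$. Indeed, $\pi(D)$ is the origin or an invariant curve, so the restriction of $\pi^*\omega$ to $D$ is zero.

\begin{lemma}\label{lem:index}
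Let $S$ be a sheet and let $\gamma\subset S$ be a compact irreducible curve, which we take to be singular for $\pi^*\F$ if $S$ is a partial separatrix. With intersections of curves computed in $S$, we have:
\begin{enumerate}
\item[(a)] $N\cdot\gamma=S\cdot\gamma+\sum_{c\subset S}(1+k_c)\,c\cdot\gamma$.
\item[(b)] If $\gamma$ does not meet $W_S$, then $S\cdot\gamma=-\sum\mu_c\,c\cdot\gamma$, where the sum runs over the singular curves $c\subset S$ that meet $\gamma$.
\item[(c)] If $\gamma$ is a component of $W_S$, then $W_S\cdot\gamma=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write a local generator as $a\,dx+x\alpha$, where $S=(x=0)$. The divisor of $a\vert_S$ is $\sum(1+k_c)c$, and this gives (a). The forms $(\alpha/a)\vert_S$ define a connection on the normal bundle of $S$. Outside $W_S$ it is logarithmic, with residues $\mu_c$. This gives (b), which is the Camacho-Sad formula.

For (c), take a local logarithmic generator, that is, a holomorphic generator divided by an equation of the branches. Its residue along $S$ has divisor $W_S$, and its residue along the other sheet of $\gamma$ is a unit. The quotient of the two residues defines a nowhere vanishing section of $\OO_S(-W_S)\vert_\gamma$ that does not depend on the generator.
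\end{proof}

Since $\pi$ is a composition of blow-ups, we can fix a $\pi$-ample divisor
$$
H=-\sum_D e_D\,D,\qquad e_D>0 .
$$
Recall that a real symmetric matrix is negative definite if its entries outside the diagonal are non negative and it sends some vector with positive entries to a vector with negative entries.

\begin{lemma}\label{lem:neg}
The following properties hold.
\begin{enumerate}
\item[(a)] If $Y\neq0$ is a real combination of compact components of $E$, then $Y^2\cdot H<0$.
\item[(b)] The compact singular curves in a partial separatrix have negative definite intersection matrix.
\item[(c)] Let $D$ be a non compact component of $E$ and let $X$ be a real divisor on $D$ supported in $D\cap\pi^{-1}(0)$. Then $X^2\leq0$. If $X^2=0$ and $X\neq0$, the support of $X$ is the whole of $D\cap\pi^{-1}(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact $D$ we have $D\cdot D'\cdot H\geq0$ if $D'\neq D$. Hence the sum of $e_{D'}\,D\cdot D'\cdot H$ over the compact $D'$ is at most $-H^2\cdot D<0$, and (a) follows. In the same way, $-H$ cuts on a partial separatrix an effective divisor that contains all its compact singular curves and has negative degree on each of them. This gives (b). Finally, a generic linear function induces a proper map from $D$ to a disc with central fiber $D\cap\pi^{-1}(0)$, and (c) is Zariski's lemma.
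\end{proof}

\section{Complex Saddles and Saddle-Nodes}\label{sec:special}

In this section and the next one we work under the hypotheses of Theorem \ref{teo:III}. Thus the dicritical components, the nodal curves, the complex saddles and the saddle-nodes are all compact. Here we locate the last two.

\begin{definition}
A sheet $S$ is {\em special} if $W_S\neq0$ or if $S$ contains a complex saddle curve.
\end{definition}

\begin{lemma}\label{lem:triple}
Let $c$ be a real saddle or a nodal curve, and assume that at least one of its two sheets is not special. Then $c$ meets no complex saddle curve, and neither of its sheets is weak at a point of $c$. If $c$ is nodal, all its triple points are of type {\rm(T1)} with real quotients.
\end{lemma}

\begin{proof}
If one sheet of $c$ were weak at a point of $c$, by (T2) so would be the other one, and both would be special. Hence at a point of type (T2) the curve $c$ is a real saddle and the other two curves are saddle-nodes. At a point of type (T1), if one of the other two curves were a complex saddle, both would be, and again both sheets of $c$ would be special.
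\end{proof}

\begin{proposition}\label{pro:special}
Every special sheet $S$ is a compact component of $E$. Moreover, there is an effective real divisor $P\neq0$ on $S$ with $P^2\geq0$, such that $P\cdot c=0$ for each singular curve $c\subset S$ that has $k_c>0$ or whose other sheet is not special.
\end{proposition}

\begin{proof}
Put $C_S=W_S$ if $W_S\neq0$, and $C_S=\sum_{c\subset S}(\operatorname{Im}\mu_c)\,c$ otherwise. It is a non-null real divisor with compact support. We have $C_S^2=0$, by Lemma \ref{lem:index}(c) in the first case and by the imaginary part of Lemma \ref{lem:index}(b) in the second one. By Lemma \ref{lem:neg}(b), the sheet $S$ is not a partial separatrix.

Suppose that $S$ is a non compact component of $E$, and put $\Gamma=\pi(S)$. By Lemma \ref{lem:neg}(c), every non compact singular curve $c\subset S$ meets the support of $C_S$. Since $c$ is a real saddle, Lemma \ref{lem:triple} shows that its other sheet is special. The fibers of $\pi$ are connected, so by repeating the argument we see that all the components of $E$ that project onto $\Gamma$ are special, and so is any partial separatrix that meets one of them along a non compact curve. Such a partial separatrix exists, by the Camacho-Sad theorem applied to a plane transversal to $\Gamma$ at a generic point. This is a contradiction.

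Thus $S$ is a projective surface. If $W_S\neq0$ we take $P=W_S$. Otherwise $C_S$ is numerically trivial; we write $C_S=P-P'$, where $P$ and $P'$ are effective without common components. Both are non-null, since they have the same degree with respect to $H$, and $P^2=P\cdot P'\geq0$.

If $k_c>0$, then $P\cdot c=0$ by Lemma \ref{lem:index}(c). If $k_c=0$ and the other sheet of $c$ is not special, then $c$ is a real saddle or a nodal curve, and it does not meet $P$ by Lemma \ref{lem:triple}.
\end{proof}

\section{Compact Dicritical Components and Nodal Curves}\label{sec:main}

This section contains the proof of Theorem \ref{teo:III}. We attach a real weight $\beta_S$ to each sheet $S$, starting with
$$
\beta_S=\begin{cases}
1&\text{if $S$ is a partial separatrix,}\\
m_S+1&\text{if $S$ is a non compact component of $E$,}\\
0&\text{if $S$ is special.}
\end{cases}
$$
These cases are disjoint by Proposition \ref{pro:special}. The weights of the compact non special sheets remain to be chosen.

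When a sheet $S$ is fixed and $c\subset S$ is a singular curve, we write $\beta_c$ for the weight of the other sheet of $c$. If $c$ is not a saddle-node, we put
$$
\delta_c=-\frac{(\beta_c-\mu_c\beta_S)^2}{\mu_c}.
$$
This number is the same for both sheets of $c$. It is non positive for real saddles, non negative for nodal curves and zero for complex saddles.

The sum of $-\delta_c\,(H\cdot c)$ over the compact real saddles is a non negative polynomial of degree at most two in the remaining weights. Hence it attains its minimum, and we choose those weights at a minimum. The vanishing of the partial derivatives means that, for each compact non special sheet $S$,
\begin{equation}\label{eq:min}
\sum_{c\subset S\text{ real saddle}}(\beta_c-\mu_c\beta_S)\,H\cdot c=0 .
\end{equation}
Now consider the real divisor
\begin{equation}\label{eq:Y}
\begin{split}
Y&=N-\sum_{D\text{ invariant}}(1-\beta_D)D\\
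&=\sum_{D\text{ invariant}}(\beta_D-m_D-1)D-\sum_{D\text{ dicritical}}m_DD .
\end{split}
\end{equation}
It involves only compact components of $E$.

\begin{proposition}\label{pro:ineq}
For every component $D$ of $E$ we have
$$
Y^2\cdot D\leq\sum_{c\text{ nodal}}\delta_c\,D\cdot c .
$$
\end{proposition}

We divide the proof into three lemmas.

\begin{lemma}\label{lem:dic}
Proposition \ref{pro:ineq} holds when $D$ is dicritical.
\end{lemma}

\begin{proof}
The surface $D$ is compact and transversal to the foliation. The restricted foliation has normal bundle $N\vert_D$, and its singular points are the transversal intersections of $D$ with the singular curves. The invariant components of $E$ cut on $D$ nonsingular compact invariant curves $C$. We use the formulas
$$
(N\vert_D)^2=\sum_p{\rm BB}_p,\qquad C^2=\sum_p{\rm CS}_p(C),\qquad N\cdot C=\sum_p{\rm Var}_p(C)
$$
of \cite[Chapters 2 and 3]{Bru}, where ${\rm Var}$ is the sum of the Camacho-Sad and GSV indices. They express $Y^2\cdot D$ as the sum, over the singular points, of
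$$
{\rm BB}-2b_1{\rm Var}_1-2b_2{\rm Var}_2+b_1^2\,{\rm CS}_1+b_2^2\,{\rm CS}_2+2b_1b_2 .
$$
Here the subscripts refer to the two branches and $b_i=1-\beta_i$. Note that $b_i=0$ for a branch that is not in $E$.

At a point of a curve $c$ that is not a saddle-node, write $\mu=\mu_c$ for the first branch. Then
$$
{\rm BB}=2-\mu-\mu^{-1},\quad {\rm CS}_1=-\mu,\quad{\rm CS}_2=-\mu^{-1},\quad {\rm Var}_i=1+{\rm CS}_i,
$$
and the contribution is $-(\beta_2-\mu\beta_1)^2/\mu=\delta_c$.

At a saddle-node, let the second branch be the weak one, with $k=k_c$ and $\kappa={\rm CS}_2$. Then
$$
b_2=1,\quad{\rm BB}=2k+2+\kappa,\quad{\rm CS}_1=0,\quad{\rm Var}_1=1,\quad{\rm Var}_2=k+1+\kappa,
$$
and the contribution is zero. Thus only the nodal curves can contribute positively.
\end{proof}

Now let $D$ be an invariant component. For a singular curve $c\subset D$ we put $x_c=\beta_c+k_c$ if $D$ is special, and $x_c=\beta_c-\mu_c\beta_D$ otherwise. The second expression is valid in both cases when $c$ is not a saddle-node.

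Let $\gamma\subset D$ be a compact curve. Lemma \ref{lem:index}(a) gives $Y\cdot\gamma=\beta_D\,D\cdot\gamma+\sum(\beta_c+k_c)\,c\cdot\gamma$. Using $\beta_D=0$ if $D$ is special, and Lemma \ref{lem:index}(b) if it is not, we get
\begin{equation}\label{eq:YD}
Y\cdot\gamma=\sum_{c\subset D}x_c\,c\cdot\gamma .
\end{equation}
We remove the nodal part by putting
$$
X=Y\vert_D-\sum_{c\subset D\text{ nodal}}x_c\,c .
$$

\begin{lemma}\label{lem:hodge}
We have $X^2\leq0$.
\end{lemma}

\begin{proof}
If $D$ is not compact, $X$ is supported in $D\cap\pi^{-1}(0)$ and Lemma \ref{lem:neg}(c) applies. If $D$ is compact, by (\ref{eq:YD}) the class $X$ is numerically the sum of $x_c\,c$ over the non nodal curves $c\subset D$.

If $D$ is special, then $X\cdot P=0$ for the divisor $P$ of Proposition \ref{pro:special}. If $D$ is not special, it contains no complex saddle, and its saddle-nodes have $\mu_c=\beta_c=0$. Then only real saddles appear in $X$, and $X\cdot H=0$ by (\ref{eq:min}). In both cases $X$ is orthogonal to a non-null class with non negative square, and we conclude by the Hodge index theorem.
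\end{proof}

\begin{lemma}\label{lem:nodal}
We have $Y^2\cdot D-X^2\leq\sum_{c\text{ nodal}}\delta_c\,D\cdot c$.
\end{lemma}

\begin{proof}
Let us call {\em active} the nodal curves $a\subset D$ with $x_a\neq0$. An active curve has a sheet of non-null weight, so Lemma \ref{lem:triple} applies to it. Put $X'=\sum x_a\,a=Y\vert_D-X$. By (\ref{eq:YD}),
$$
Y^2\cdot D-X^2=2\,Y\cdot X'-X'^2=\sum_a x_a^2\,a^2+\sum_{p}2x_ax_c .
$$
The last sum runs over the triple points $p$ that lie on an active curve, each one counted once, and $a,c$ are the two singular curves of $D$ through $p$. On the other hand, Lemma \ref{lem:index}(b) gives, for each active curve,
$$
\delta_a\,D\cdot a=x_a^2\,a^2+\sum_{c\neq a}\frac{\mu_c}{\mu_a}\,x_a^2\;c\cdot a .
$$
The other nodal curves in $D$ have $\delta_c=0$. A nodal curve that is not in $D$ contributes $\delta_c\geq0$ at each point where it meets $D$.

The terms $x_a^2\,a^2$ are the same on both sides of the desired inequality. It remains to compare the contributions of each triple point $p\in a\cap c$ as above. Put $r=\mu_c/\mu_a$. By Lemma \ref{lem:triple} there are two cases.

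{\em First case: $c$ is nodal.} Then $r>0$, and the left hand side minus the right hand side at $p$ is
$$
2x_ax_c-r\,x_a^2-x_c^2/r=-(x_c-rx_a)^2/r\leq0 .
$$

{\em Second case: $c$ is a real saddle.} Then $r<0$ and the third curve $c'$ through $p$ is nodal, with
$$
\delta_{c'}=-(\beta_c-r\beta_a)^2/r=-(x_c-rx_a)^2/r .
$$
The difference at $p$ is $2x_ax_c-r\,x_a^2-\delta_{c'}=x_c^2/r\leq0$.
\end{proof}

Lemmas \ref{lem:dic}, \ref{lem:hodge} and \ref{lem:nodal} prove Proposition \ref{pro:ineq}.

\begin{proof}[Proof of Theorem \ref{teo:III}]
Multiplying the inequalities of Proposition \ref{pro:ineq} by $e_D$ and adding them, we obtain
$$
-Y^2\cdot H+\sum_{c\text{ nodal}}\delta_c\,H\cdot c\leq0 .
$$
The nodal curves are compact, so $H\cdot c>0$. By Lemma \ref{lem:neg}(a), we get $Y=0$ and $\delta_c=0$ for all nodal curves.

Now look at (\ref{eq:Y}). There are no dicritical components, since they have $m_D\geq1$. Each invariant component has $\beta_D=m_D+1$, so all the weights are positive. Hence there are no special sheets, that is, no complex saddles and no saddle-nodes. Finally, a nodal curve with positive weights would have $\delta_c>0$.
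\end{proof}

\section{Real Saddle Foliations}\label{sec:RS}

In this section we define RS-foliations and we prove Theorem \ref{teo:I}.

Let $\alpha\neq0$ be a germ of holomorphic 1-form on $(\C^2,0)$. Write $\alpha=h\alpha_0$, where the coefficients of $\alpha_0$ have no common factor. We say that $\alpha$ is {\em of real saddle type} if the curve $h=0$ is invariant by $\alpha_0$, and the reduction of singularities of $\alpha_0$ has only invariant exceptional components and only real saddles. In this case, after any sequence of point blow-ups, the exceptional curves are invariant and the simple singular points are real saddles.

\begin{definition}\label{def:RS}
Let $\F$ be given on $(\C^n,p)$ by a 1-form $\omega$ whose zero set has codimension at least two. We say that $\F$ is an {\em RS-foliation at $p$} if $\phi^*\omega$ is of real saddle type for every holomorphic map $\phi:(\C^2,0)\to(\C^n,p)$ with $\phi^*\omega\neq0$.
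\end{definition}

\begin{remark}\label{rk:nondic}
Recall that $\F$ is {\em dicritical} if there is a map $\phi$ for which $\phi^*\F$ is the foliation $dx=0$ and $\phi(y=0)$ is invariant \cite{CRS,CMR}. Then $y=0$ is a non invariant curve of zeros of $\phi^*\omega$. Hence RS-foliations are non dicritical, and by \cite{CC,CM} they have an invariant germ of hypersurface.
\end{remark}

\begin{remark}\label{rk:fi}
If $\F$ has a holomorphic first integral $g$ at $p$, with $g(p)=0$, then $\F$ is an RS-foliation at $p$. Indeed, $g\circ\phi$ is a first integral of $\phi^*\F$. Since $dg$ is a holomorphic multiple of $\omega$, the zeros of $\phi^*\omega$ are critical points of $g\circ\phi$, so they lie in the invariant curve $g\circ\phi=0$.
\end{remark}

\begin{proposition}\label{pro:slices}
Let $\F$ be given by $\omega$ on $(\C^3,0)$. Assume that, for a generic linear form $t$ and all small $\epsilon\neq0$, the restriction of $\omega$ to the plane $t=\epsilon$ is of real saddle type at all its points near the origin. Then any reduction of singularities of $\F$ satisfies the hypotheses of Theorem \ref{teo:III}, and $\F$ is an RS-foliation at the origin.
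\end{proposition}

\begin{proof}
We may suppose that $\F$ is singular at $0$, and that $t$ is not constant on any of the curves $\pi(D)$, where $D$ is a non compact component of $E$. For small $\epsilon\neq0$, the surface $\Pi=\pi^{-1}(t=\epsilon)$ is nonsingular and transversal to the strata of $E$ and to the singular curves. It is obtained from the plane by point blow-ups. Hence its exceptional curves are invariant, and the non compact singular curves of $\pi^*\F$ are real saddles.

Suppose that $D$ is a non compact dicritical component, and put $\Gamma=\pi(D)$. The leaves of the foliation on $D$ are the fibers of $t\circ\pi$. Thus a component that meets $D$ along a non compact curve is also dicritical. Since the fibers of $\pi$ are connected, all the components that project onto $\Gamma$ are dicritical.

Take $p\in\Gamma$ with $t(p)=\epsilon$. Then $\pi^*\F$ is regular along $\pi^{-1}(p)$, and each curve in this fiber lies in a leaf. The normal bundle is flat along the leaves, so $N$ has degree zero on these curves. Their intersection matrix in $\Pi$ is negative definite, and we get $m_D=0$. This contradicts $m_D\geq1$.

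Now Theorem \ref{teo:III} applies. At each point of $\pi^{-1}(0)$ we have, in convergent coordinates and up to a unit,
$$
\pi^*\omega=x_1^{n_1}\cdots x_\tau^{n_\tau}\sum_{i=1}^\tau(\lambda_i+b_i)\frac{dx_i}{x_i},\qquad n_i\geq1,\quad\lambda_i>0,\quad b_i(0)=0,
$$
with $E\subset(x_1\cdots x_\tau=0)$. Take a map $\phi$ with $\phi^*\omega\neq0$. After point blow-ups of $(\C^2,0)$ it lifts to $M$, and we may assume that each $x_i$ pulls back to a unit times a monomial $z_1^{r_i}z_2^{s_i}$.

At a point of an exceptional curve $z_1=0$ we have $\sum r_i\lambda_i>0$. If some $s_i$ is positive, then $\sum s_i\lambda_i>0$ and the point is a real saddle. Otherwise it is a regular point. In both cases the exceptional curves and the curves of zeros of the pull-back are invariant. Hence $\phi^*\omega$ is of real saddle type.
\end{proof}

The next lemma allows us to pass to any dimension.

\begin{lemma}\label{lem:extend}
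Let $\F$ be given by $\omega$ on $(\C^n,p)$, and let $A$ be an analytic set of codimension at least three. Any map $\phi:(\C^2,0)\to(\C^n,p)$ with $\phi^*\omega\neq0$ is the restriction to $z=0$ of a map $\Phi:(\C^3,0)\to(\C^n,p)$ such that $\Phi^{-1}(A)\subset(z=0)$ and the zero set of $\Phi^*\omega$ has codimension at least two.
\end{lemma}

\begin{proof}
Put $\Phi=\phi(x,y)+z(v_0+xv_1+yv_2+zv_3)$, where $v=(v_0,\ldots,v_3)$ runs over a ball of $\C^{4n}$. At a point with $z\neq0$, the 1-jet of $\Phi$ depends submersively on $v$. Hence, in the space of the $(x,y,z,v)$ with $z\neq0$, the conditions $\Phi\in A$ and $\Phi^*\omega=0$ have codimension at least three and two respectively. The same holds in $z\neq0$ for almost every fixed $v$. Thus the germ $\Phi^{-1}(A)$ has no component outside $z=0$. Finally, $\Phi^*\omega$ does not vanish identically on $z=0$, because $\phi^*\omega\neq0$.
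\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:I}]
Represent $\F$ on an open set $U$ so that it is an RS-foliation outside an analytic set $A\subset U$ of codimension at least three. Take $p\in U$ and $\phi:(\C^2,0)\to(U,p)$ with $\phi^*\omega\neq0$. We show that $\phi^*\omega$ is of real saddle type by induction on the dimension $d$ of the germ $\phi^{-1}(A)$, where $d=-1$ if it is empty.

The case $d=-1$ is the hypothesis. If $d\geq0$, take $\Phi$ as in Lemma \ref{lem:extend} and a generic linear form $t$. For small $\epsilon\neq0$, the plane $t=\epsilon$ is not invariant by $\Phi^*\omega$, and it cuts $\Phi^{-1}(A)$ in dimension less than $d$. By induction, the restriction of $\Phi^*\omega$ to this plane is of real saddle type at all its points. By Proposition \ref{pro:slices}, $\Phi^*\F$ is an RS-foliation at the origin. Restricting to $z=0$, we see that $\phi^*\omega$ is of real saddle type. The last assertion of the theorem is Remark \ref{rk:nondic}.
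\end{proof}

\section{Logarithmic Forms Along the Invariant Surfaces}\label{sec:log}

In this section and the next one, $\F$ is a foliation on $(\C^3,0)$, singular at the origin, with a holomorphic first integral at each point $p\neq0$. We work in a small ball $B$ centered at $0$, which we shrink when necessary. Here we find a first approximation to a first integral.

By Remark \ref{rk:fi}, Proposition \ref{pro:slices} and Theorem \ref{teo:III}, a reduction of singularities $\pi$ has only invariant components and real saddles. Hence, as in \cite{CC}, the partial separatrices form a non empty closed nonsingular surface $\tilde V\subset M$, and $V=\pi(\tilde V)$ is an invariant surface.

Each curve in $\pi(E)$ lies in $V$, by the Camacho-Sad theorem on transversal planes. Thus
$$
Z=\pi^{-1}(V)=E\cup\tilde V
$$
is a normal crossings divisor, and $\pi$ is an isomorphism over $B\setminus V$. Any germ of invariant surface at a point $p\in V\setminus\{0\}$ is contained in $V$: this is clear at regular points, and otherwise its strict transform is made of branches at simple points. So $V$ is, near $p$, the zero set of a local first integral $g_p$.

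Let $f=f_1\cdots f_r$ be a reduced equation of $V$, with irreducible components $V_i=(f_i=0)$. Any two of them meet along a curve, so $V\setminus\{0\}$ is connected. Since $H^1(B\setminus\{0\},\OO)=0$, each holomorphic function on $V\setminus\{0\}$ is the restriction of a holomorphic function on $B$.

We write $\Omega^\bullet_{\log}=\Omega^\bullet_M(\log Z)$, and we omit $\pi^*$ from the notation.

\begin{proposition}\label{pro:log}
There is a holomorphic function $g$ with zero set $V$ such that, after multiplying $\omega$ by a unit, the forms $\xi=\omega/f$ and $\eta=dg/g$ have the following properties.
\begin{enumerate}
\item[(a)] Near each $p\in V\setminus\{0\}$ we have $\xi=u_p(\eta+dh_p)$, where $u_p-1$ and $h_p$ are holomorphic multiples of $f$.
\item[(b)] The form $\eta$ is a section of $\Omega^1_{\log}$ that vanishes nowhere on $Z$, and $\xi-\eta$ is a section of $\OO_M(-Z)\,\Omega^1_{\log}$.
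\end{enumerate}
\end{proposition}

\begin{proof}
Near $p\in V\setminus\{0\}$, the form $f\,dg_p/g_p$ is holomorphic, it defines $\F$ and it has no zeros in codimension one. Hence $\xi=v_p\,dg_p/g_p$ for a unit $v_p$. The residue of $\xi$ along a local branch of $V$ is $v_p$ times the multiplicity of $g_p$ along that branch.

Thus the residue along $V_i$ is a nowhere vanishing holomorphic function on the normalization of $V_i$ minus one point. It extends to a unit; let $\lambda_i\neq0$ be its value at that point.

Take two local branches at $p$, contained in $V_i$ and $V_j$ (possibly $i=j$). They meet along a singular curve of $V$. The quotient of their residues along this curve is a quotient of multiplicities, so it is a positive rational number. It stays constant when $p$ moves to the origin along the curve, and hence it is equal to $\lambda_i/\lambda_j$. After multiplying $\omega$ by a constant, the $\lambda_i$ are therefore positive integers, and the divisor of $g_p$ is proportional to that of $g=\prod f_i^{\lambda_i}$. This gives
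$$
\xi=u_p(\eta+dh_p)
$$
with $u_p$ a unit and $h_p$ holomorphic.

On $V_i$, the function $u_p$ is the residue of $\xi$ divided by $\lambda_i$. So the $u_p\vert_V$ glue, and they extend to a function $u$ on $B$ with $u(0)=1$. Dividing $\omega$ by $u$, we get that $f$ divides $u_p-1$. Then
\begin{equation}\label{eq:alpha}
\alpha=\xi-\eta=dh_p+(u_p-1)(\eta+dh_p)
\end{equation}
is holomorphic on $B\setminus\{0\}$, and hence on $B$.

The restriction of $\alpha$ to $\tilde V$ is closed, by (\ref{eq:alpha}), and it induces the zero form on $\tilde V\cap\pi^{-1}(0)$. Near this compact set it has a primitive that vanishes on it. If $p\neq0$ lies in a curve of $\pi(E)$, the value of the primitive at any point of $\tilde V$ over $p$ is the integral of $\alpha$ from $0$ to $p$ along that curve. Hence the primitive descends to $V$, and near each $p\neq0$ it differs from $h_p\vert_V$ by a constant. We extend it to a function $h$ on $B$. Replacing $g$ by $ge^h$, and $h_p$ by $h_p-h$ minus a constant, we obtain (a).

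The residues of $\eta$ along the components of $Z$ are positive, which gives the first part of (b). For the new $g$, the holomorphic form $\alpha$ restricts to zero on each component of $Z$. This is clear for the compact ones, and for the others it follows from (a) and (\ref{eq:alpha}). This is the second part of (b).
\end{proof}

\section{Formal First Integrals}\label{sec:formal}

We keep the notations of Section \ref{sec:log}. Our goal in this section is the following result.

\begin{proposition}\label{pro:formal}
There is a formal series $\hat h$ such that $\omega\wedge d(ge^{\hat h})=0$.
\end{proposition}

The form $\xi$ is integrable, and as a logarithmic form it vanishes nowhere near $Z$. Hence $d$ induces a differential on
$$
\A^\bullet=\Omega^\bullet_{\log}/(\xi\wedge\Omega^{\bullet-1}_{\log}),
$$
the complex of logarithmic forms along the leaves. We have to solve the linear equation $\eta+d\hat h=0$ in $\A^1$ to all orders along $Z$.

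Let $\nu$ be a common multiple of the multiplicities of $g$ along the components of $Z$. For $s\in\nu^{-1}{\mathbb Z}_{\geq0}$ we put $s^+=s+1/\nu$ and
$$
I_s=\OO_M(-\lceil s\operatorname{div}g\rceil),\qquad T_s=\A/I_s\A,\qquad G_s=I_s\A/I_{s^+}\A .
$$
Both $T_s$ and $G_s$ are complexes supported on $Z$. Note that
$$
I_{s^+}=\OO_M(-\lfloor s\operatorname{div}g\rfloor-Z)\supset\OO_M(-Z)\,I_s .
$$
Let $j:B\setminus V\to B$ be the inclusion, and let $L_s$ be the rank one local system on $B\setminus V$ spanned by the determinations of $g^s$.

The complexes $G_s$ are those of Steenbrink's description of the nearby cycles of $g$ \cite{Ste}. We prove directly the properties that we need.

\begin{lemma}\label{lem:graded}
We have $R^0\pi_*G_s=(j_*L_s)\vert_V$, and $R^1\pi_*G_s$ has no non-null section supported at the origin.
\end{lemma}

\begin{proof}
Consider $Q=I_s\Omega^\bullet_{\log}/I_{s^+}\Omega^\bullet_{\log}$ with the differential $\nabla=d-s\eta\wedge$. The residues of $\nabla$ lie in $[0,1)$ on $I_s$, and in $(0,1]$ on $I_{s^+}$. The logarithmic de Rham complex computes the total direct image of the local system when no residue is a positive integer, and its extension by zero when no residue is an integer $\leq0$; see \cite{Del,EV}. Since $\pi$ is proper, we obtain
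$$
R^q\pi_*Q=(R^qj_*L_s)\vert_V .
$$
By Proposition \ref{pro:log}(b) we have $G_s=Q/(\eta\wedge Q)$, and the product with $\eta$ gives an exact sequence of complexes
$$
0\to G_s[-1]\to Q\to G_s\to0 .
$$

This sequence splits locally on $M$. To see this, take coordinates with $g=x_1^{a_1}\cdots x_\tau^{a_\tau}$. Then $Q$ is the direct sum of subcomplexes $Q_J$, indexed by the non empty subsets $J\subset\{1,\ldots,\tau\}$. The coefficients of $Q_J$ involve the monomials $x^m$ with $m_i=sa_i$ for $i\in J$, and $m_i>sa_i$ for the other $i\leq\tau$. If we fix $i\in J$, the forms in $Q_J$ without $dx_i/x_i$ are a subcomplex complementary to $\eta\wedge Q_J$.

Hence the connecting morphism $\theta:G_s\to G_s$, in the derived category, is zero on the cohomology sheaves ${\mathcal H}^q(G_s)$. It is then zero on $R^0\pi_*G_s$. Moreover $\theta^2=0$ on $R^1\pi_*G_s$, because of the exact sequence
$$
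0\to R^1\pi_*{\mathcal H}^0(G_s)\to R^1\pi_*G_s\to\pi_*{\mathcal H}^1(G_s).
$$
We get the first assertion of the lemma, and an exact sequence
\begin{equation}\label{eq:wang}
0\to(j_*L_s)\vert_V\to(R^1j_*L_s)\vert_V\to R^1\pi_*G_s\stackrel{\theta}{\longrightarrow}R^1\pi_*G_s .
\end{equation}

Suppose that $w\neq0$ is a section of $R^1\pi_*G_s$ supported at $0$. Replacing $w$ by $\theta w$ if necessary, we assume that $\theta w=0$. Then $w$ lifts to a class $\tilde w\in H^1(B\setminus V,L_s)$. By (\ref{eq:wang}), the germs of $\tilde w$ along $V\setminus\{0\}$ come from a unique section $\sigma$ of $j_*L_s$ over $V\setminus\{0\}$.

Let $V'$ be the union of the $V_i$ around which $L_s$ has non trivial monodromy. If $V'=\emptyset$, then $\sigma$ is a constant multiple of $g^s$, because $V\setminus\{0\}$ is connected. It extends to the origin, and we subtract its image from $\tilde w$. If $V'\neq\emptyset$, the set where $\sigma$ has a non-null germ is open and closed in $V\setminus\{0\}$ and it does not meet $V'$, so $\sigma=0$.

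In both cases we have a lifting $\tilde w$ whose germs at all the points $p\neq0$ vanish. By the Leray sequence, $\tilde w$ comes from $H^1(B\setminus\{0\},j_*L_s)$. We end the proof by showing that this group is zero.

This is clear if $V'=\emptyset$. Otherwise, $j_*L_s$ is the extension by zero of a local system $L'$ on $B\setminus V'$. By the conic structure of $(B,V')$ and Poincar\'e duality on the five dimensional manifold $\partial B\setminus V'$, we have
$$
H^1(B\setminus\{0\},j_*L_s)=H^1_c(\partial B\setminus V',L')=H_4(\partial B\setminus V',L')=H_4(B\setminus V',L').
$$
The last group vanishes because $B\setminus V'$ is a Stein manifold of dimension three, and so it has the homotopy type of a CW-complex of dimension at most three.
\end{proof}

\begin{lemma}\label{lem:trunc}
The sheaf $R^1\pi_*T_s$ has no non-null section supported at the origin.
\end{lemma}

\begin{proof}
We do induction on $s$, starting with $T_0=0$ and using the exact sequences
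$$
0\to G_s\to T_{s^+}\to T_s\to0 .
$$
Take $p\in V\setminus\{0\}$. By Lemma \ref{lem:graded}, the stalk $(R^0\pi_*G_r)_p$ is spanned by $g^r$ if this function is single valued near $p$, and it is zero otherwise. In the first case, Proposition \ref{pro:log}(a) shows that $(ge^{h_p})^r$ is a closed section of $I_r\A^0$ whose class in $G_r$ is $g^r$.

Hence $(R^0\pi_*T_s)_p$ is spanned by the classes of these first integrals, for $r<s$. They lift to $T_{s^+}$, and therefore the map $R^1\pi_*G_s\to R^1\pi_*T_{s^+}$ is injective outside the origin.

Let $w$ be a section of $R^1\pi_*T_{s^+}$ supported at $0$. By induction, its image in $R^1\pi_*T_s$ is zero, so it comes from a germ of section $w'$ of $R^1\pi_*G_s$. By the above injectivity, $w'$ is supported at $0$. Lemma \ref{lem:graded} gives $w'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:formal}]
Take an integer $k\geq1$, so that $I_k=g^k\OO_M$. The closed form $\eta$ defines a section of $R^1\pi_*T_k$. This section vanishes at each $p\in V\setminus\{0\}$, since $\eta=-dh_p$ in $\A^1$ near $\pi^{-1}(p)$. By Lemma \ref{lem:trunc} it is zero.

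Thus $\eta+dh_k=0$ in $T^1_k$ for a section $h_k$ of $\OO_M/g^k\OO_M$ near $\pi^{-1}(0)$. Since $R^1\pi_*\OO_M=0$, we can view $h_k$ as an element of $\OO_{\C^3,0}/(g^k)$. For any representative, $\xi\wedge(\eta+dh_k)$ is a section of $g^k\Omega^2_{\log}$. Then $g^{-k}\,\omega\wedge(\eta+dh_k)$ is holomorphic outside $\pi(E)$, which has codimension at least two, and hence it is holomorphic everywhere. So
$$
\omega\wedge d(ge^{h_k})\equiv0\pmod{g^k}.
$$

The solutions $h_k$ form a non empty affine space over $(R^0\pi_*T_k)_0$, which has finite dimension by Lemma \ref{lem:graded}. An inverse sequence of non empty finite dimensional affine spaces has a non empty limit. An element of this limit gives the series $\hat h$.
\end{proof}

\section{Conclusion}

We now finish the proof of Theorem \ref{teo:II}. We use the following theorem of Mattei and Moussu \cite{MM}:
\begin{quote}\em
Let $\omega$ be a germ of integrable holomorphic 1-form on $(\C^n,0)$. Suppose that, for some holomorphic map $\Phi:(\C^r,0)\to(\C^n,0)$, the form $\Phi^*\omega$ has a formal first integral and a zero set of codimension at least two. Then $\omega$ has a holomorphic first integral.
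\end{quote}

\begin{proof}[Proof of Theorem \ref{teo:II}]
Let $A$ be the analytic set in the statement. We may assume that $0\in A$, so $n\geq3$. A generic linear map $\phi:\C^2\to\C^n$ satisfies $\phi^*\omega\neq0$ and $\phi^{-1}(A)=\{0\}$. Extend it to a map $\Phi$ as in Lemma \ref{lem:extend}.

Then $\Phi^{-1}(A)=\{0\}$, and $\Phi^*\omega$ has a holomorphic first integral at each point other than the origin. It has a formal first integral at the origin: by Frobenius' theorem if it is regular there, and by Proposition \ref{pro:formal} otherwise. The theorem of Mattei and Moussu gives a holomorphic first integral for $\F$.
\end{proof}

We end with some examples that show the limits of our statements. All of them are cones in $(\C^3,0)$ over foliations of ${\mathbb P}^2_\C$. Such a cone has an invariant surface if and only if the foliation of ${\mathbb P}^2_\C$ has an invariant algebraic curve.

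\begin{remark}\label{rk:sharp}
In Theorem \ref{teo:I} we cannot allow complex saddles, because of Jouanolou's examples \cite{Jou}. Nor can we allow saddle-nodes: there is a foliation of degree two without invariant algebraic curves whose only singular point is a saddle-node \cite{CDGM}.

Nodes cannot be allowed either. By \cite{LP}, the seven Baum-Bott indices of the foliations of degree two fill a Zariski open subset of the hyperplane where their sum is $16$. Take very general real values outside $[0,4]$. The singular points are then nodes and real saddles. By the Camacho-Sad formula, an invariant algebraic curve would contain both branches at all of them and would have degree four. There is no reduced quartic with seven double points.
\end{remark}

\begin{remark}
Theorem \ref{teo:II} is false for meromorphic first integrals. The very general foliation in Lins Neto's family of degree four \cite{LN} has a meromorphic first integral near each point of ${\mathbb P}^2_\C$, but it has no rational first integral. Its cone has a meromorphic first integral at every point except the origin.
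\end{remark}

\begin{thebibliography}{99}

\bibitem{BFN} A. Beltr\'an, A. Fern\'andez-P\'erez, H. Neciosup, {\em Existence of dicritical singularities of Levi-flat hypersurfaces and holomorphic foliations}, arXiv:1611.04387.

\bibitem{Bru} M. Brunella, {\em Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem{Cam} C. Camacho, {\em Quadratic forms and holomorphic foliations on singular surfaces}, Math. Ann. 282 (1988), 177--184.

\bibitem{CS} C. Camacho, P. Sad, {\em Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem{Can} F. Cano, {\em Reduction of the singularities of codimension one singular foliations in dimension three}, Ann. of Math. 160 (2004), 907--1011.

\bibitem{CC} F. Cano, D. Cerveau, {\em Desingularization of non-dicritical holomorphic foliations and existence of separatrices}, Acta Math. 169 (1992), 1--103.

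\bibitem{CM} F. Cano, J.-F. Mattei, {\em Hypersurfaces int\'egrales des feuilletages holomorphes}, Ann. Inst. Fourier 42 (1992), 49--72.

\bibitem{CMR} F. Cano, J.-F. Mattei, M. Ravara-Vago, {\em Invariant hypersurfaces and nodal components for codimension one singular foliations}, arXiv:1908.08324.

\bibitem{CR} F. Cano, M. Ravara-Vago, {\em Partial separatrices and local Brunella's alternative}, arXiv:1411.7349.

\bibitem{CRS} F. Cano, M. Ravara-Vago, M. Soares, {\em Local Brunella's alternative I. RICH foliations}, arXiv:1309.6421.

\bibitem{CDGM} D. Cerveau, J. D\'eserti, D. Garba Belko, R. Meziani, {\em G\'eom\'etrie classique de certains feuilletages de degr\'e deux}, Bull. Braz. Math. Soc. 41 (2010), 161--198.

\bibitem{CeS} D. Cerveau, B. Sc\'ardua, {\em Integrable deformations of local analytic fibrations with singularities}, Ark. Mat. 56 (2018), 33--44.

\bibitem{Del} P. Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

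\bibitem{EV} H. Esnault, E. Viehweg, {\em Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986), 161--194.

\bibitem{Jou} J.-P. Jouanolou, {\em \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{LN} A. Lins Neto, {\em Some examples for the Poincar\'e and Painlev\'e problems}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 231--266.

\bibitem{LP} A. Lins Neto, J. V. Pereira, {\em The generic rank of the Baum-Bott map for foliations of the projective plane}, Compos. Math. 142 (2006), 1549--1586.

\bibitem{LPT} F. Loray, J. V. Pereira, F. Touzet, {\em Singular foliations with trivial canonical class}, Invent. Math. 213 (2018), 1327--1380.

\bibitem{Mal} B. Malgrange, {\em Frobenius avec singularit\'es. I. Codimension un}, Publ. Math. IH\'ES 46 (1976), 163--173.

\bibitem{MM} J.-F. Mattei, R. Moussu, {\em Int\'egrales premi\`eres d'une forme de Pfaff analytique}, Ann. Inst. Fourier 28 (1978), no. 4, 229--237.

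\bibitem{RR} J. C. Rebelo, H. Reis, {\em Separatrices for $\C^2$ actions on 3-manifolds}, Comment. Math. Helv. 88 (2013), 677--714.

\bibitem{SS} C. Spicer, R. Svaldi, {\em Local and global applications of the Minimal Model Program for co-rank one foliations on threefolds}, arXiv:1908.05037.

\bibitem{Ste} J. Steenbrink, {\em Limits of Hodge structures}, Invent. Math. 31 (1976), 229--257.

\end{thebibliography}

\end{document}
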